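\documentclass[11pt,twoside]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{cite}
\usepackage[english]{babel}

\newcommand{\aver}[1]{\left< #1 \right>}
\newcommand{\re}{\mathop{\rm Re}\nolimits}
\newcommand{\im}{\mathop{\rm Im}\nolimits}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\rc}{\rho_{\text{c}}}

\begin{document}

\begin{center} {\Large \bf
GROWTH LAW AND NOISE-INDUCED THRESHOLD\\
FOR A NONLINEAR QUANTUM OSCILLATOR\\[1mm]
UNDER NON-MARKOVIAN PUMPING
} \end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{abstract}\noindent
We study the semiclassical nonlinear oscillator of Alliluev and Makarov, which is pumped by a depletable Lorentzian reservoir.
Its population was believed to grow without limit for any memory time.
Keeping the fluctuations and the particle exchange with the reservoir, we prove that the growth has a sharp threshold.
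The equilibrium reservoir population $\rho_0$ has to be compared with $\rc=1+2\gamma_{\text{R}}/\gamma$,
where $\gamma_{\text{R}}$ and $\gamma$ are the decay rates of the reservoir and of the memory.
For $\rho_0<\rc$ fluctuations stop the growth, and a stationary distribution exists.
For $\rho_0>\rc$ the oscillator reaches the non-Markovian limiting state with probability one,
and its population grows as $t^{1/2}$ with an explicit coefficient.
The population is then asymptotically Gaussian, with the Fano factor $2\rho_0/[3(\rho_0-\rc)]$, which does not depend on interaction strength, coupling or detuning.
Decay of the first-order coherence becomes Gaussian, and the coherence time decreases as $t^{-1/4}$.
The results hold for all initial states and require no small parameter.
\end{abstract}

\section{Introduction}

A reservoir with a narrow energy spectrum remembers the past of the system coupled to it, so the equations of motion become nonlocal in time \cite{deVega}.
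An important example is the exciton-polariton condensate \cite{Carusotto}, which is fed by stimulated scattering of heavy excitons.
Non-Markovian equations for such a condensate were derived in \cite{EL18} and studied in \cite{MEL}.

Alliluev and Makarov \cite{AM} considered the basic model of this kind, a single nonlinear mode pumped by a Lorentzian reservoir.
After dropping the noise, they found a limiting state with infinite population,
in which the oscillator and memory amplitudes have a finite product and their phases differ by $\pi/2$.
Their simulations showed slow growth towards this state, and they concluded that it controls the dynamics for any memory time.
They gave neither the growth law nor a proof of attraction.
Later work dealt with spatially extended lossy condensates, treated numerically \cite{PLA22,JLTP24,Kuznetsova},
and with the mean-field phase diagram of a lossy single level \cite{Asriyan}.
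Steady-state fluctuations of a laser whose mode is shifted out of the gain line by the Kerr effect were calculated in \cite{Nguyen}.
To our knowledge, the long-term behavior of the stochastic model of \cite{AM} has not been established.

More is known about related mechanical systems.
Mallick and Marcq \cite{MM} obtained, by formal averaging, algebraic energy growth for an anharmonic oscillator under additive Ornstein--Uhlenbeck noise.
Hairer and Mattingly \cite{HM} treated high-energy averaging rigorously by adding successive corrections to the slow variable (see also \cite{CEP}).
With this technique Hairer \cite{Hairer} found a threshold for existence of a stationary state of two coupled oscillators.
Escape rates and central limit theorems for scalar processes with vanishing drift are given in \cite{MW}.
We borrow the method of corrections from these works. Their theorems do not apply here,
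since our gain and noise depend on a reservoir population that is itself driven by the fast oscillation and has no evident bound.

In the present paper we determine the long-term dynamics with the noise and the reservoir depletion retained.
We show that unlimited growth stops when the memory time exceeds a critical value, see Eqs.~(\ref{A}) and (\ref{below}).
For shorter memory we prove attraction to the state found in \cite{AM} and obtain the growth law (\ref{Nbar}),
the population statistics (\ref{clt}), the rates of attraction (\ref{as}), and the coherence functions (\ref{g2}) and (\ref{g1}).

Section~\ref{sec:Model} specifies the model.
In Sec.~\ref{sec:Quasi} we show that the memory and the reservoir follow the oscillator.
The threshold and the growth law are derived in Sec.~\ref{sec:Growth}, and coherence is the subject of Sec.~\ref{sec:Coherence}.
The Summary collects the results and their limitations.

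\section{The model}
\label{sec:Model}

Let $a$ be the c-number amplitude of the oscillator, $N=|a|^2$ its population, $M$ the memory variable, and $\rho\ge0$ the reservoir population.
In the frame rotating at the bare oscillator frequency, the equations of motion are
\begin{align}
 i\hbar\dot a&=\alpha_{\text{int}}Na+\eta+i\hbar V^2\rho^2M, \label{a}\\
 \dot M&=\gamma a-\lambda M,\qquad \lambda=\gamma+i\Delta, \label{M}\\
 \dot\rho&=2\gamma_{\text{R}}(\rho_0-\rho)-\frac{2}{\hbar}\im(a^*\eta)-2V^2\rho^2\re(a^*M). \label{rho}
\end{align}
Here $\alpha_{\text{int}}$ is the interaction strength, $V$ is the coupling, $t_{\text{M}}=1/\gamma$ is the memory time, and $\hbar\Delta$ is the detuning.
The detuning is any real number, and the other parameters are positive.
The choice $M(0)=0$ reproduces the memory integral of \cite{AM}; the variable $M$ used there differs from ours by an exponentially decaying term.
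The noise amplitude is proportional to the current reservoir population,
\begin{equation}
 \eta=i\hbar V\rho(t)\zeta(t),\qquad d\zeta=-\lambda\zeta\,dt+\sigma\,dW,\qquad \sigma^2=2\nu\gamma^2,
 \label{noise}
\end{equation}
where $W$ is a complex Wiener process with $|dW|^2=dt$ and $(dW)^2=0$.
In equilibrium $\aver{|\zeta|^2}=\nu\gamma$, so $\nu=1$ gives the noise intensity $\hbar^2\gamma V^2\rho^2(t)$ prescribed by the fluctuation-dissipation relation of \cite{AM}.
We allow any $\nu>0$.

The equations printed in \cite{AM} are not fully consistent with one another, and we have made two choices.
First, the noise term of (\ref{rho}) appears there with the real part.
Conservation of particles in the exchange requires the imaginary part, as in the later paper \cite{Kuznetsova}.
Second, we take the intensity and the width of the noise from the fluctuation-dissipation relation, and not from the Langevin equation that accompanies it.
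Neither choice affects the noise-free system analyzed in \cite{AM}.

Put $\alpha=\alpha_{\text{int}}/\hbar$, $\kappa=2\gamma_{\text{R}}$ and $f=V^2\rho^2M+V\rho\zeta$. Then
\begin{equation}
 \dot a=-i\alpha Na+f,\qquad \dot N=a^*f+af^*,\qquad \dot\rho=\kappa(\rho_0-\rho)-\dot N.
 \label{short}
\end{equation}
Since $\dot\rho>0$ at $\rho=0$, we have $\rho>0$ for $t>0$. The quantity $R=N+\rho+1$ obeys $\dot R=\kappa(\rho_0-\rho)$, whence
\begin{equation}
 R(t)\le R(s)+\kappa\rho_0(t-s)\le R(s)\,[1+\kappa\rho_0(t-s)],\qquad s\le t.
 \label{R}
\end{equation}
For every continuous $\zeta$ the solution therefore exists for all times, and it depends continuously on $\zeta$ and on the initial state.
The state $(a,M,\rho,\zeta)$ is a Markov process with finite moments on finite time intervals, so all stochastic integrals below are martingales.

We introduce
\begin{equation}
 P=a^*M=\beta e^{i\theta},\quad Z=a^*\zeta,\quad D=\lambda-i\alpha N,\quad \mu=M-\frac{\gamma a}{D}.
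\end{equation}
The limiting state of \cite{AM} is $N=\infty$, $\beta=\gamma/\alpha$, $\theta=\pi/2$, $\rho=\rho_0$.
Direct differentiation gives the exact equations
\begin{gather}
 \dot P=-DP+\gamma N+f^*M,\qquad dZ=(-DZ+f^*\zeta)\,dt+\sigma a^*dW, \label{PZ}\\
 \dot\mu=-\lambda\mu-\gamma\,\frac{\lambda f+i\alpha a^2f^*}{D^2}, \label{mu}\\
 d\!\left(\frac{Z}{D}\right)=-Z\,dt+\frac{\sigma a^*}{D}\,dW+\zeta\,\frac{\lambda f^*+i\alpha a^{*2}f}{D^2}\,dt. \label{ZD}
\end{gather}

Angular brackets denote the average over realizations, and $\|X\|_k=\aver{|X|^k}^{1/k}$.
The initial state is arbitrary and nonrandom.
The letters $C$ and $c$ stand for positive constants that depend on the parameters and on the order $k$ of a moment, but not on time or on the initial state.
Constants in the ordinary symbol $O(\cdot)$ may depend on the initial state.
We use two standard facts about a continuous real martingale $S$ with $S(0)=0$ and quadratic variation $[S]$ \cite{RY}.
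It satisfies the Burkholder--Davis--Gundy (BDG) inequality $\|\sup_{s\le t}|S(s)|\|_k\le C\|[S]_t^{1/2}\|_k$,
and it can be represented as a Wiener process evaluated at the time $[S]_t$.

\section{Quasistationary solutions}
\label{sec:Quasi}

At constant $N$ and free rotation of $a$, the memory would relax to $\gamma a/D$ and the reservoir to $\rho_0$.
We measure the distance from this quasistationary solution by
\begin{equation}
 \Lambda=1+|\zeta|+R^{1/2}\left(|M|+|\rho-\rho_0|\right)+R^2|\mu|,\qquad \Lambda_0=\Lambda(t=0).
\end{equation}
A process (or a sequence) $X$ will be called {\em tame} if, for every $k\ge1$,
\begin{equation}
 \aver{|X(t)|^k}\le C\left(1+\frac{\Lambda_0^C}{1+t}\right),\qquad t\ge0.
 \label{tame}
\end{equation}
Sums and products of tame processes are tame. So are their convolutions with decaying exponentials, by the Jensen inequality.
The Gaussian process $\zeta$ is tame, as are its maxima over intervals of fixed length.
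The goal of this section is to prove that $\Lambda$ is tame.

\medskip\noindent{\em Bound on the memory.}
Consider the function
\begin{equation}
 U=|M|^2+\frac{\gamma}{R}\left[\frac{\ln(1+\rho)}{V^2}-\frac{2}{\alpha}\im P\right],\qquad
 \left|U-|M|^2\right|\le C\,\frac{1+|M|}{R^{1/2}}.
 \label{U}
\end{equation}
We differentiate it using $d|M|^2/dt=2\gamma(\re P-|M|^2)$ and Eqs.~(\ref{short}) and (\ref{PZ}).
The large terms proportional to $\re P$ cancel, and we obtain
\begin{align*}
 \dot U={}&-2\gamma|M|^2-\frac{\dot R}{R}\left(U-|M|^2\right)
 +\frac{2\gamma}{R}\left(1+\frac{\rho}{1+\rho}+\frac{\Delta}{\alpha}\right)\re P\\
 &+\frac{\gamma}{R}\left[\frac{\kappa(\rho_0-\rho)-2V\rho\re Z}{V^2(1+\rho)}
 +\frac{2\gamma}{\alpha}\im P-\frac{2V\rho}{\alpha}\im(\zeta^*M)\right].
\end{align*}
Since $|\dot R|\le CR$ and $|a|\le R^{1/2}$, it follows that
\begin{equation}
 \dot U+2\gamma U\le C\,\frac{1+|M|+|\zeta|}{R^{1/2}}+C\,\frac{\rho}{R}\,|\zeta||M|,\qquad
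 U(0)\le \frac{C\Lambda_0^2}{R(0)^{1/2}}.
 \label{dU}
\end{equation}
As $\rho\le R$ and $|M|^2\le2U+C$, we get $\dot U\le-\gamma U+C(1+|\zeta|^2)$. Hence $M$ is tame, and so are the sequences
\begin{align*}
 Y_n&=1+\sup_{n\le s\le n+2}\left(|\zeta(s)|+|M(s)|+R(n)^{-1/2}\left|\int_n^sa^*dW\right|\right),\\
 G_n&=\Lambda_0e^{-\gamma n/4}+\sum_{j=0}^ne^{-\gamma(n-j)/4}Y_j .
\end{align*}
For the stochastic integral we have used (\ref{R}) and the BDG inequality.

\medskip\noindent{\em Bound on the reservoir.}
We have to rule out a massive return of particles to the reservoir.
Fix $t$ and a realization. Let $s_0$ maximize on $[0,t]$ the function $R(s)+\kappa\rho_0s$, whose derivative is $\kappa(2\rho_0-\rho)$.
Put $r=R(s_0)$, $n=\lfloor s_0\rfloor$ and $G=G_n$. Maximality gives $R(n)\le r+\kappa\rho_0$ and
\begin{equation}
 R(t)\le r-\kappa\rho_0(t-s_0),\qquad \int_s^{s_0}\rho\,ds'\le2\rho_0(s_0-s)\quad(0\le s\le s_0).
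 \label{max}
\end{equation}
We claim that $\rho(t)\le3\rho_0$ whenever $r\ge C_1G^{12}$, where $C_1$ is a sufficiently large constant.

First, $\rho(s_0)\le2\rho_0$. For $s_0>0$ this follows from (\ref{max}), and for $s_0=0$ from $|\rho(0)-\rho_0|\le Gr^{-1/2}$.
Let $I=[s_0,s_1]$ be the longest interval with $s_1\le s_0+1$ on which $\rho\le3\rho_0$.
On this interval $|N-r|+|R-r|\le C$. For $s\in I$ and $0\le s'\le s$ we have
\begin{gather*}
 \int_{s'}^s\rho\,ds''\le3\rho_0(s-s'),\qquad R(s')^{-1/2}\le C(1+s-s')\,r^{-1/2},\\
 1+|\zeta(s')|+|M(s')|\le CGe^{\gamma(s-s')/4}.
\end{gather*}
Integration of (\ref{dU}) from $0$ to $s$ with these bounds yields $U(s)\le CG^2r^{-1/2}$.
Thus $|M|\le CGr^{-1/4}$, $|P|\le CGr^{1/4}$, $|Z|\le CGr^{1/2}$ and $|f|\le CG$ on $I$.

Now integrate the imaginary parts of (\ref{PZ}). Since $|D+i\alpha r|\le C$ on $I$, the functions
\[
 v(s)=\int_{s_0}^s\re P\,ds',\qquad z(s)=2V\int_{s_0}^s\re Z\,ds'
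\]
satisfy $|v|\le CG^2r^{-3/4}$ and $|z|\le CG^2r^{-1/2}$. Equation (\ref{rho}) can be written as
\[
 \frac{d}{ds}\left(\rho e^z\right)=\kappa(\rho_0-\rho)e^z-2V^2\rho^2e^z\dot v .
\]
We integrate the last term by parts and use $|\dot\rho|+|\dot z|\le CGr^{1/2}$. This gives
\[
 \left|\rho(s)-\rho(s_0)-\kappa\int_{s_0}^s(\rho_0-\rho)\,ds'\right|\le CG^3r^{-1/4}\le CC_1^{-1/4},
\]
and consequently $\rho(s)\le\rho_0+\rho_0e^{-\kappa(s-s_0)}+CC_1^{-1/4}$ on $I$.
For large $C_1$ we conclude that $s_1=s_0+1$ and $\int_I\rho\,ds<2\rho_0$.
So $R(s)+\kappa\rho_0s$ is larger at $s_0+1$ than at $s_0$. By the choice of $s_0$ this forces $t\in I$, which proves the claim.

If instead $r<C_1G^{12}$, we use $\rho\le R$ and the first inequality in (\ref{max}). In both cases
\[
 \rho(t)\le3\rho_0+\max_{0\le n\le t}\left[CG_n^{12}-\kappa\rho_0(1+t-n)\right]_+,
\]
where $[x]_+=\max(x,0)$. As $[x-b]_+^k\le x^{k+2}/b^2$ for $x,b>0$, we find
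\[
 \aver{\rho(t)^k}\le C+C\sum_{0\le n\le t}\frac{\aver{G_n^{12(k+2)}}}{(1+t-n)^2}.
\]
Therefore $\rho$ is tame, and so is $f$.

\medskip\noindent{\em Two rules of calculation.}
We write $X=\cO(R^{-p})$ if $R^pX$ is tame. The symbol $\cD(R^{-p})$ denotes a differential whose coefficients of $dt$, $dW$ and $dW^*$ are all $\cO(R^{-p})$.
For instance, $N=R+\cO(1)$ and $\dot R=\cO(1)$. The inequalities $|D|\ge c(1+N)\ge cR/(1+\rho)$ give
\begin{equation}
 \frac1D=\frac{i}{\alpha R}+\cO(R^{-2}).
 \label{D}
\end{equation}

The first rule concerns damping. Let $b$ be a constant with $\re b>0$, let $p\ge0$, and let $|R^pX|\le C\Lambda_0^C$ at $t=0$. Then
\begin{equation}
 dX=-bX\,dt+\cD(R^{-p})\quad\text{implies}\quad X=\cO(R^{-p}).
 \label{damp}
\end{equation}
To see this, put $\tilde X=(R+2p\kappa\rho_0/\re b)^pX$. The logarithmic derivative of the prefactor is at most $\re b/2$.
The It\^o formula and the Young inequality give
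$d\langle|\tilde X|^{2k}\rangle/dt\le-c\langle|\tilde X|^{2k}\rangle+C[1+\Lambda_0^C/(1+t)]$, and integration yields (\ref{damp}).

The second rule concerns fast oscillation. The variable $u=aR^{-1/2}$ satisfies $|u|\le1$, $|u|^2=1+\cO(R^{-1})$ and $\dot u=-i\alpha Ru+\cO(1)$.
We call $h=u^ju^{*l}$ with $j\ne l$ a {\em harmonic}. It obeys $d(h/R)/dt=-i\alpha(j-l)h+\cO(R^{-1})$. Hence, for any It\^o process $X$,
\begin{equation}
 hX\,dt=\frac{i}{\alpha(j-l)}\left[d\!\left(\frac{hX}{R}\right)-\frac hR\,dX\right]+\cO(R^{-1})X\,dt.
 \label{osc}
\end{equation}
Let $Q$ be a polynomial in $\rho,M,M^*,\zeta,\zeta^*$. The equations of motion give
$dQ=R^{1/2}(uQ_1+u^*Q_2)\,dt+\cD(1)$ with polynomials $Q_1$, $Q_2$ of the same kind.
Applying (\ref{osc}) to $u^2Q/R$, we get a total differential, a term $\cD(R^{-2})$, and a multiple of $R^{-3/2}(u^3Q_1+u^2u^*Q_2)\,dt$.
The last expression again consists of harmonics, and $d(R^{-3/2}Q_{1,2})=\cD(R^{-1})$. A second application of (\ref{osc}) gives
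\begin{equation}
 \frac{u^2Q}{R}\,dt=d\Phi+\cD(R^{-2}),\qquad \Phi=\cO(R^{-2}),
 \label{second}
\end{equation}
where $\Phi$ is a function of the state. The same holds with $u^{*2}$ in place of $u^2$.

\medskip\noindent{\em Relaxation of the memory and the reservoir.}
By (\ref{D}), Eq.~(\ref{mu}) reads
\begin{equation}
 \dot\mu=-\lambda\mu+\frac{i\gamma}{\alpha}\,\frac{u^2f^*}{R}+\cO(R^{-2}).
 \label{mu2}
\end{equation}
We use (\ref{second}) for the middle term and apply (\ref{damp}) to $\mu-\Phi$. It follows that
\begin{equation}
 \mu=\cO(R^{-2}),\qquad M=\cO(R^{-1/2}),\qquad P=\frac{i\gamma}{\alpha}+\cO(R^{-1}).
 \label{slave}
\end{equation}
Moreover, $\re(\gamma N/D)=\gamma^2N/|D|^2$, so that
\begin{equation}
 2V^2\re P=\frac KR+2V^2\re(a^*\mu)+\cO(R^{-2}),\qquad K=\frac{2V^2\gamma^2}{\alpha^2}.
 \label{ReP}
\end{equation}

By (\ref{D}) and (\ref{second}), the last term of (\ref{ZD}) equals $d\Phi_1+\cD(R^{-2})$ with $\Phi_1=\cO(R^{-2})$.
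The real variable $w=2V\re(\Phi_1-Z/D)$ therefore satisfies
\begin{gather}
 w=\frac{2V}{\alpha R^{1/2}}\im(u^*\zeta)+\cO(R^{-3/2}),\qquad dw=2V\re Z\,dt-d\xi+\cD(R^{-2}), \label{w}\\
 d\xi=2V\sigma\re\frac{a^*dW}{D},\qquad (d\xi)^2=\left[\frac{2\nu K}{R}+\cO(R^{-2})\right]dt. \label{xi}
\end{gather}
Multiplication of $\rho$ by $e^w$ would remove the large term $2V\rho\re Z$ from (\ref{rho}). To keep all moments finite, we truncate the exponential and define
\[
 y=\rho\Pi-\rho_0,\qquad \Pi=\sum_{j=0}^5\frac{w^j}{j!}.
\]
The derivatives with respect to $w$ are $\Pi'=\Pi+\cO(R^{-5/2})$ and $\Pi''=\Pi+\cO(R^{-2})$, while $Z=\cO(R^{1/2})$. So the It\^o formula gives
\begin{equation}
 dy=\Pi\left[\kappa(\rho_0-\rho)-2V^2\rho^2\re P+\frac{\nu K\rho}{R}\right]dt-\rho\Pi\,d\xi+\cD(R^{-2}).
 \label{y}
\end{equation}
Since $\Pi(\rho_0-\rho)=\rho_0(\Pi-1)-y$, we have $dy=-\kappa y\,dt+\cD(R^{-1/2})$. Rule (\ref{damp}) gives $y=\cO(R^{-1/2})$, and then
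\begin{equation}
 \rho=\rho_0+\cO(R^{-1/2}),\qquad dy=\kappa(\rho_0w-y)\,dt-\rho_0\,d\xi+\cD(R^{-1}).
 \label{y2}
\end{equation}
Equations (\ref{slave}) and (\ref{y2}) show that $\Lambda$ is tame.

\section{Population growth}
\label{sec:Growth}

\noindent{\em Equation for the slow variable.}
We subtract (\ref{y}) from $dR=\kappa(\rho_0-\rho)\,dt$:
\begin{gather*}
 d(R-y)=H\,dt+\rho\Pi\,d\xi+\cD(R^{-2}),\\
 H=\kappa(\rho-\rho_0)(\Pi-1)+2V^2\rho^2\Pi\re P-\frac{\nu K\rho\Pi}{R}.
\end{gather*}
Substitution of (\ref{ReP}) and of $\rho=(\rho_0+y)(1-w+w^2/2)+\cO(R^{-3/2})$ yields
\begin{align}
 H={}&\frac{K\rho_0(\rho_0-\nu)}{R}-\kappa\rho_0w^2+\kappa yw-\frac{\kappa}{2}\,yw^2\nonumber\\
 &+\frac KR\left[(2\rho_0-\nu)y-\rho_0^2w\right]+2V^2\rho_0^2\re(a^*\mu)+\cO(R^{-2}).
 \label{H}
\end{align}
According to (\ref{w}),
\begin{equation}
 w^2=\frac{K}{\gamma^2R}\left[\nu\gamma+q-\re(u^{*2}\zeta^2)\right]+\cO(R^{-2}),\qquad q=|\zeta|^2-\nu\gamma .
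 \label{w2}
\end{equation}
Let us call a term $X$ {\em removable} if there is $\Phi=\cO(R^{-1})$ such that
\[
 X\,dt=d\Phi+\cO(R^{-2})\,dt+\cO(R^{-1})\,dW+\cO(R^{-1})\,dW^*.
\]
There are three groups of such terms.

(i) By (\ref{osc}), the product of a harmonic and $X$ is removable if $X=\cO(R^{-1})$ and $dX=\cD(R^{-1})$.
In view of (\ref{w}) and $dy=\cD(R^{-1/2})$, this covers
$yw$, $w/R$, $wq/R$, $u^{*2}\zeta^2/R$, $yu^{*2}\zeta^2/R$ and $u^2u^*\zeta^*R^{-3/2}$.

(ii) We have $dq=-2\gamma q\,dt+2\sigma\re(\zeta^*dW)$. Together with (\ref{y2}), this gives $dy\,dq=[\rho_0\sigma^2w+\cO(R^{-1})]\,dt$.
Up to $\cO(R^{-2})$, the drifts of $q/R$, $y/R$ and $yq/R$ are thus
\[
 -\frac{2\gamma q}{R},\qquad \frac{\kappa(\rho_0w-y)}{R},\qquad
 \frac{-(\kappa+2\gamma)yq+\kappa\rho_0wq+\rho_0\sigma^2w}{R}.
\]
Their noise coefficients are $\cO(R^{-1})$. By (i), the terms $q/R$, $y/R$ and $yq/R$ are removable.

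(iii) For $a^*\mu$ we use (\ref{osc}) with $h=u^*$ and $X=R^{1/2}\mu$.
By (\ref{mu2}) and (\ref{slave}), the only remainder that is not $\cO(R^{-2})$ is a multiple of $u^2u^*f^*R^{-3/2}$.
It is removable by (i), because $f=V\rho_0\zeta+\cO(R^{-1/2})$.

All that is left in (\ref{H}) is the first term and the contribution of $\nu\gamma$ to $-\kappa\rho_0w^2$. Thus $H-A/R$ is removable, where
\begin{equation}
 A=K\rho_0(\rho_0-\rc),\qquad \rc=\nu\left(1+\frac{2\gamma_{\text{R}}}{\gamma}\right).
 \label{A}
\end{equation}
Taking the corresponding real $\Phi$, we put $J=R-y-\Phi=R+\cO(R^{-1/2})$.
This variable has the drift $A/R+\cO(R^{-2})$, and $(dJ)^2=[B/R+\cO(R^{-3/2})]\,dt$ with $B=2\nu K\rho_0^2$. We arrive at
\begin{equation}
 d(J^2)=\left[2A+\cO(R^{-1})\right]dt+dS,\qquad d[S]=\left[4BR+\cO(R^{1/2})\right]dt,
 \label{J}
\end{equation}
where $S$ is a martingale with $S(0)=0$. This equation holds for all times and all populations.

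The two parts of $A$ have a simple meaning. The flux $K\rho_0^2/N$ is the gain from the Lorentzian wing, into which the interaction has shifted the oscillator.
The opposite flux $K\rho_0\rc/N$ arises because a fluctuation that draws particles from the reservoir weakens the noise, while one that returns them strengthens it.
Both fluxes decrease as $1/N$, so their balance is set by the parameters alone.

\medskip\noindent{\em Dynamics below the threshold.}
For an integer $k\ge2$ let $m_k=1+\aver{J^{2k}}$. The It\^o formula and (\ref{J}) give
\begin{equation}
 \dot m_k=2kA\aver{R^{2k-2}}+\aver{\cO(R^{2k-3})}.
 \label{mk}
\end{equation}
We have $\|R\|_{2k}\le C\Lambda_0^Cm_k^{1/(2k)}$, and the H\"older inequality gives $\aver{|\cO(R^p)|}\le C\Lambda_0^C\|R\|_l^p$ for $0\le p<l$.
For any $A$ it follows that $\dot m_k\le C\Lambda_0^Cm_k^{1-1/k}$, whence
\begin{equation}
 \|R(t)\|_k\le C\Lambda_0^C\left[R(0)^2+t\right]^{1/2}.
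 \label{upper}
\end{equation}
For $A=0$ we get $\dot m_k=O(m_k^{1-3/(2k)})$, so $\|N(t)\|_k=O(t^{1/3})$ at the threshold.

For $A<0$ the Young inequality turns (\ref{mk}) into $\dot m_k\le-k|A|\aver{R^{2k-2}}+O(1)$. Integrating, we obtain for every $k$
\begin{equation}
 \sup_{t\ge1}\ \frac1t\int_0^t\aver{R(s)^k}ds<\infty\qquad(\rho_0<\rc).
 \label{below}
\end{equation}
By the Fatou lemma, {\em the probability that $N\to\infty$ is zero for $\rho_0<\rc$}.
The same inequality gives $m_k=O(t)$ for every $k$, so each moment of $N$ grows more slowly than any power of $t$.

Finally, (\ref{below}) and tameness of $M$ and $\zeta$ make the time-averaged distributions of the state tight.
By the Krylov--Bogolyubov theorem \cite{DZ}, their weak limit points are stationary if the transition probabilities depend weakly continuously on the initial state, as they do here.
Thus {\em for $\rho_0<\rc$ there is a stationary distribution in which all moments of $N$ are finite}.

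\medskip\noindent{\em Escape above the threshold.}
From now on $A>0$. Put $c_0=A/[2(1+\kappa\rho_0)^2]$ and define the delay of growth
\[
 \cT=\sup_{t\ge0}\left[t-R(t)^2/c_0\right]_+ .
\]
If the process restarted at time $s$ has delay at most $T$, then $\cT\le s+T$. We prove in three steps that all moments of $\cT$ are finite.

Step 1. Let $r=R(0)$ and $L_t=r^2+At$. If $R(n)^2\ge L_n/2$ for all integers $n\ge0$, then $\cT=0$ by (\ref{R}).
Let $\Omega_n$ be the event that this inequality first fails at $n$. Integration of (\ref{J}) gives
\begin{equation}
 R(t)^2=r^2+2At+S(t)+\int_0^t\cO(R^{-1})\,ds+\cO(R^{1/2})\Big|_0^t .
 \label{R2}
\end{equation}
On $\Omega_n$ the last three terms at $t=n$ add up to less than $-L_n/2$.
By (\ref{upper}) and the BDG inequality, $\|S(n)\|_k\le C\Lambda_0^CL_n^{3/4}$, and the norm of the boundary term is at most $C\Lambda_0^CL_n^{1/4}$.
On $\Omega_n$ we also have $R(s)\ge cL_s^{1/2}$ for $s\le n-1$, so the norm of the integral restricted to $\Omega_n$ is at most $C\Lambda_0^CL_n^{1/2}$.
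The Chebyshev inequality gives $\Pr(\Omega_n)\le C\Lambda_0^CL_n^{-k/4}$. Summing over $n$ and renaming the arbitrary exponent $k$, we find
\begin{equation}
 \Pr(\cT>0)\le C\Lambda_0^C\,R(0)^{-k}.
 \label{escape}
\end{equation}

Step 2. We show that for every $\ell$ there are $T$ and $p>0$ such that
\begin{equation}
 \Pr(\cT\le T)\ge p\qquad\text{whenever }\Lambda_0\le\ell.
 \label{unif}
\end{equation}
For large $R(0)$ this follows from (\ref{escape}). The remaining initial states form a compact set, and for them we regard $\zeta$ as a control.
After an arbitrarily short time we have $\rho>0$.
Any continuously differentiable continuation of $a(t)$ is then produced by the continuous function
$\zeta=(\dot a+i\alpha Na-V^2\rho^2M)/(V\rho)$, as long as $\rho$ stays positive.
By (\ref{short}), positivity is kept if we bring $\dot N$ below $\kappa\rho_0/2$ quickly enough and hold it there.

In this way we lead $N$ to any prescribed value $N_1$ and then continue with $f=0$, that is, with $\zeta=-V\rho M$.
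Equations (\ref{short}) and (\ref{mu}) give $\rho\to\rho_0$ and $\mu\to0$.
Since $|D|\ge c(1+N_1)$, the function $\Lambda$ eventually falls below a constant $\ell_0$ that does not depend on $N_1$.
So every state can be steered into the open set $\{\Lambda<\ell_0,\ R>r_0\}$, where $r_0$ is chosen so that the bound (\ref{escape}) is less than $1/2$ on this set.

On a finite interval, the Ornstein--Uhlenbeck process has positive probability to stay uniformly close to any continuous path with the same starting point.
Hence the open set is occupied at some fixed time with positive probability.
This probability is lower semicontinuous in the initial state, and a finite cover of the compact set gives (\ref{unif}).

Step 3. Let $C_*$ be the constant in (\ref{tame}) for $X=\Lambda$ and $k=1$, and take $\ell=4C_*$ in (\ref{unif}).
For a large integer $m$ put $t_m=m^{C_*}+T+m^2/c_0$.
If $\Lambda_0\le m$, then $\Lambda\le\ell$ at time $m^{C_*}$ with probability at least $1/2$. Therefore $R(t_m)\ge m$ with probability at least $p/2$.
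By the Markov property, the probability that $R(jt_m)<m$ for all $j=1,\dots,m$ is at most
\[
 (1-p/2)^m+\sum_{j=0}^{m-1}\Pr\left[\Lambda(jt_m)>m\right].
\]
By (\ref{escape}), the probability that $R(jt_m)\ge m$ while the process restarted at $jt_m$ has positive delay is at most $C\aver{\Lambda(jt_m)^C}m^{-k}$.
As $\Lambda$ is tame, we conclude that $\Pr(\cT>mt_m)=O(m^{-k})$ for every $k$. So all moments of $\cT$ are finite.

Now $(1+t)/R(t)^2\le1+\cT+1/c_0$. Together with (\ref{upper}), this gives
\begin{equation}
 \|\cO(R^p)\|_k=O(t^{p/2}),\qquad t\to\infty,
 \label{orders}
\end{equation}
for all real $p$ and all $k$.

\medskip\noindent{\em Growth law and population statistics.}
We define
\begin{equation}
 \bar N(t)=\sqrt{2At}=\frac{2\hbar\gamma V}{\alpha_{\text{int}}}\sqrt{\rho_0(\rho_0-\rc)\,t},\qquad
 F=\frac{B}{3A}=\frac{2\nu\rho_0}{3(\rho_0-\rc)}.
 \label{Nbar}
\end{equation}
Unless stated otherwise, estimates $O(\cdot)$ of random quantities below hold in every norm $\|\cdot\|_k$.
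Equations (\ref{R2}) and (\ref{orders}) give $R^2-\bar N^2=S+O(t^{1/2})$ with $S=O(t^{3/4})$. Hence $R-\bar N=O(t^{1/4})$.
We insert this estimate into (\ref{J}) and into the identity $2\bar N(R-\bar N)=R^2-\bar N^2-(R-\bar N)^2$, and obtain
\begin{equation}
 N=\bar N+\frac{S}{2\bar N}+O(1),\qquad
 [S]_t=4B\int_0^t\bar N\,ds+O(t^{5/4})=4F\bar N^3+O(t^{5/4}).
\end{equation}
We have $\aver{S}=0$ and $\aver{S^2}=\aver{[S]}$. Also, $S$ is a Wiener process at the time $[S]_t$, and $[S]_t/(4F\bar N^3)\to1$ in probability.
Thus {\em for $\rho_0>\rc$ and every initial state}
\begin{equation}
\begin{gathered}
 \aver{N}=\bar N+O(1),\qquad \aver{N^2}-\aver{N}^2=F\bar N+O(t^{1/4}),\\
 \frac{N-\bar N}{\sqrt{F\bar N}}\ \to\ \text{standard Gaussian in distribution}.
\end{gathered}
 \label{clt}
\end{equation}

It remains to consider individual realizations. Let $X$ be $N-\bar N$, $\rho-\rho_0$ or $P-i\gamma/\alpha$.
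We have shown that $\|X\|_k=O(t^b)$ with $b=1/4$, $-1/4$ and $-1/2$, respectively, and the equations of motion give $\|\dot X\|_k=O(t^{1/2})$.
The inequality $\sup_{[n,n+1]}|X|^k\le|X(n)|^k+k\int_n^{n+1}|X|^{k-1}|\dot X|\,dt$ shows that the mean of its left-hand side is $O(n^{bk+1})$.
We take $k$ large and apply the Borel--Cantelli lemma. It follows that {\em with probability one}, for every $\varepsilon>0$,
\begin{equation}
\begin{gathered}
 N=\bar N+O(t^{1/4+\varepsilon}),\qquad \rho=\rho_0+O(t^{-1/4+\varepsilon}),\\
 \beta=\frac{\hbar\gamma}{\alpha_{\text{int}}}+O(t^{-1/2+\varepsilon}),\qquad
 \theta=\frac\pi2+O(t^{-1/2+\varepsilon})\pmod{2\pi}.
\end{gathered}
 \label{as}
\end{equation}
So the oscillations around the limiting state die out, although the noise keeps acting.

Positivity of $\nu$ was not used in deriving (\ref{J}). In the noise-free system ($\nu=0$, $\zeta\equiv0$) we thus have $\rc=0$ and $d(J^2)/dt=2A+O(1/R)$.
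Once $J$ exceeds a certain level, $J^2$ increases at a rate of at least $A$. Hence every unbounded trajectory obeys $N=\bar N+O(1)$.
Bounded trajectories also exist in this case, for example the empty state $a=M=0$, $\rho=\rho_0$.

\section{Coherence properties}
\label{sec:Coherence}

We consider the correlation functions above the threshold, with averages taken over realizations at a fixed large time $t$:
\begin{equation}
 g^{(1)}(\tau)=\frac{\aver{a^*(t)a(t+\tau)}}{\aver{N(t)}},\qquad
 g^{(2)}(\tau)=\frac{\aver{N(t)N(t+\tau)}}{\aver{N(t)}^2}.
\end{equation}
Let $\tau\ge0$ vary in a bounded interval. Equations (\ref{short}), (\ref{y2}) and (\ref{orders}) give
\begin{equation}
 N(t+\tau)-N(t)=\rho(t)-\rho(t+\tau)+\kappa\int_t^{t+\tau}(\rho_0-\rho)\,ds=O(t^{-1/4}).
 \label{frozen}
\end{equation}
Combining this with (\ref{clt}), we find
\begin{equation}
 g^{(2)}(\tau)=1+\frac{F}{\bar N(t)}+O(t^{-3/4}).
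 \label{g2}
\end{equation}
The simulations of \cite{AM} suggested that $g^{(2)}(0)$ is controlled mainly by the population. Equation (\ref{g2}) gives the precise relation.
The Fano factor $F$ does not depend on $\alpha_{\text{int}}$, $V$ or $\Delta$.
For $\nu=1$ it tends to $2/3$ far above the threshold, and it diverges as $\rho_0\to\rc$.

For the first-order function we integrate the equation for $a$ in (\ref{short}):
\[
 \left|a(t+\tau)-a(t)\exp\left(-i\alpha\int_t^{t+\tau}N\,ds\right)\right|\le\int_t^{t+\tau}|f|\,ds=O(1).
\]
By (\ref{frozen}) and $a=O(t^{1/4})$, this means $a(t+\tau)=a(t)e^{-i\alpha N(t)\tau}+O(1)$. Since $N/\aver{N}=1+O(t^{-1/4})$, we get
\[
 g^{(1)}(\tau)=\aver{e^{-i\alpha N(t)\tau}}+O(t^{-1/4}).
\]
The average is the characteristic function of the population. Hence (\ref{clt}) gives, as $t\to\infty$ with $\tau/\tau_{\text{c}}$ bounded,
\begin{equation}
 g^{(1)}(\tau)=\exp\left(-i\alpha\bar N\tau-\frac{\tau^2}{2\tau_{\text{c}}^2}\right)+o(1),\qquad
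 \tau_{\text{c}}=\frac{\hbar}{\alpha_{\text{int}}\sqrt{F\bar N(t)}}.
 \label{g1}
\end{equation}

That slow population fluctuations produce a Gaussian line is well known \cite{Kubo,Whittaker}.
What (\ref{g1}) adds is that this model reaches the Gaussian regime for every interaction strength, with an explicit width.
Nearly exponential decay, such as that reported in \cite{AM} for strong interaction, can thus occur here only as a transient.
Far above the threshold
\[
 \tau_{\text{c}}^{-2}\simeq\frac{4\nu\,\alpha_{\text{int}}\gamma V\rho_0}{3\hbar}\,\sqrt t .
\]
Stronger interaction and shorter memory both reduce $\tau_{\text{c}}$, in line with the trends seen in \cite{AM}.
The two kinds of coherence evolve in opposite directions: $g^{(2)}-1$ vanishes as $t^{-1/2}$, while the phase coherence time shrinks as $t^{-1/4}$.

\section{Summary}

We have determined the long-term dynamics of the stochastic model (\ref{a})--(\ref{noise}) for arbitrary initial states.
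It has two regimes, separated by $\rho_0=\rc$ or, for $\rho_0>\nu$, by the critical memory time
\begin{equation}
 t_{\text{M}}^{\text{c}}=\frac{\rho_0/\nu-1}{2\gamma_{\text{R}}}.
\end{equation}
For shorter memory the limiting state of \cite{AM} attracts almost all realizations.
The population grows as $t^{1/2}$, its fluctuations are Gaussian, and the coherence functions take the forms (\ref{g2}) and (\ref{g1}).
For longer memory the fluctuations stop the growth, and the system has a stationary distribution.
This transition is absent from the noise-free equations.
For the values $\rho_0=1000$ and $\gamma_{\text{R}}=0.1$ used in \cite{AM} and $\nu=1$, we have $t_{\text{M}}^{\text{c}}=4995$.
The cases discussed in the text of that paper have $t_{\text{M}}\le20$, which is consistent with the growth observed there.

The results have some limits. They concern the c-number model and do not include operator-ordering corrections to $F$.
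The threshold comes from the dependence of the noise amplitude on the current reservoir population, and another noise model need not share it.
Exactly at the threshold we have only the upper bound $\aver{N}=O(t^{1/3})$, and we have not classified the bounded trajectories of the noise-free system.

\end{document}
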